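\documentclass[abstract=true,paper=a4,fontsize=11pt,DIV=12]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\addtokomafont{disposition}{\rmfamily}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\E}{\mathbb E}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mO}{\mathcal O}
\newcommand{\mT}{\mathcal T}
\newcommand{\mV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dmin}{d_{\min}}
\newcommand{\Id}{\mathrm{Id}}
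\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\ }

\title{A Short Derivation of the Corrected Doi Model for Suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\'erard-Varet and H\"ofer showed that a dilute suspension of axisymmetric particles in a Stokes flow, started from a stationary ergodic point process, follows to first order in the volume fraction a Doi type model with an extra angular velocity. This angular velocity depends on the $2$-point correlation of the process. We give a short self-contained proof of their theorem, under weaker assumptions on the volume fraction. The $-3$-homogeneous interaction is split at a large multiple of the interparticle distance, and both parts are then evaluated by means of the empirical measure of neighbouring pairs. Neither homogenization nor optimal transport is needed. We also show that the correction contains a local term, which is lost if the singular kernel is read as a principal value.
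\end{abstract}

\tableofcontents

\section{Introduction}

A Doi type model \cite[Chapter 8]{DE} describes a suspension of small axisymmetric particles by a kinetic equation for their positions $x\in\R^3$ and axes $\xi\in\Sp$. It is coupled to a Stokes equation whose viscosity depends on the distribution of the axes. For passive non-Brownian particles without inertia or buoyancy, at small volume fraction $\phi$, the model reads
\begin{equation}\label{doi}
\begin{aligned}
&\partial_t f_D+u_D\cdot\na_x f_D+\dv_\xi\big((M(\xi)\na u_D)\xi\, f_D\big)=0,\\
&-\dv\big((2+\phi\mV[f_D])Du_D\big)+\na p_D=g,\qquad \dv u_D=0 .
\end{aligned}
\end{equation}
Here $Du$ is the symmetric part of $\na u=(\partial_ju_i)_{ij}$, and $\mV[f]=\int_{\Sp}S(\xi)f\dd\xi$. The one-particle tensors $M$ and $S$ are recalled in Subsection~\ref{sec:tensors}. Throughout, the force $g$ belongs to $W^{1,p}(\R^3)\cap L^1(\R^3)$ for some $p>3$. G\'erard-Varet and H\"ofer \cite{GVH} proved that \eqref{doi} misses a term of order $\phi$ in the rotation of the particles, and they identified that term. This paper gives a short proof of their theorem.

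\medskip
The microscopic model is that of \cite{GVH}. Let $\mB\subset B_1(0)$ be the closure of a smooth connected open set, invariant under rotations about $e_3$. The particles are
\[
\mB_i=X_i+rR_{\xi_i}\mB,\qquad 1\le i\le N,
\]
where $R_\xi$ is any rotation with $R_\xi e_3=\xi$. We put $\phi=Nr^3$, $d_{ij}=|X_i-X_j|$ and $\dmin=\min_{i\ne j}d_{ij}$. The fluid obeys the Stokes equations with force $g$, and the particles move rigidly with forces and torques in balance. We use the weak form of this problem. Let
\[
H=\{v\in L^6(\R^3):\na v\in L^2,\ \dv v=0\},\qquad H_i=\{v\in H: Dv=0\text{ in }\mB_i\},
\]
with scalar product $(v,w)=\int\na v:\na w$ and norm $\|\cdot\|$. The velocity $u_N$ is determined by
\begin{equation}\label{main}
u_N\in\bigcap_iH_i,\qquad (u_N,v)=\int_{\R^3} g\cdot v\quad\text{for all }v\in\bigcap_iH_i .
\end{equation}
On $\mB_i$ we have $u_N(x)=V_i+\Omega_i(x-X_i)$ with $\Omega_i$ skew-symmetric, and the particles move by
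\begin{equation}\label{dyn}
\dot X_i=V_i,\qquad\dot\xi_i=\Omega_i\xi_i,\qquad (X_i,\xi_i)(0)=(X_i^0,\xi_i^0).
\end{equation}
As is standard, these trajectories can be continued as long as the particles stay apart.

The configurations are indexed by a length $\eps\to0$, on which $N$, $r$ and $\phi$ depend. We assume that
\begin{gather}
\dmin(0)\ge c\,\eps\ \text{ for a fixed }c>0,\quad\text{and $N\eps^3$ has a finite positive limit},\tag{H1}\label{H1}\\
\phi\log N\to0,\tag{H2}\label{H2}\\
\text{all $X_i^0$ lie in a fixed bounded $C^{1,\alpha}$ domain $\mO$, where $0<\alpha<1$}.\tag{H3}\label{H3}
\end{gather}
In particular $r/\eps\lesssim\phi^{1/3}\to0$. The aim is to describe the empirical measure
\[
f_N(t)=\frac1N\sum_{i=1}^N\delta_{(X_i(t),\xi_i(t))},\qquad f_N^0=f_N(0),
\]
on a given interval $[0,T]$ with an error $o(\phi)$. The symbols $o(\cdot)$ refer to $\eps\to0$ and are uniform in the particle indices. Constants in $\lesssim$ may depend on $T$ and on the fixed data, but not on $\eps$, $t$ or the indices.

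\subsection{Previous results}

For a frozen configuration, the viscosity in \eqref{doi} was justified in \cite{NS,HW}. Its correction of order $\phi^2$ involves sums over pairs of particles with kernel $\na^2G$, where $G$ is the Oseen tensor; see \cite{GVHi,GVM,DG}. Such sums are known to converge to a continuum energy plus a local term. For dipoles on a lattice, this is proved in \cite{JM}.

For moving spheres, mean-field limits were obtained in \cite{H18,Mec}, and the increase of viscosity was included in \cite{HS}. Duerinckx \cite{Due} treated non-spherical particles. He showed that \eqref{doi} gives the spatial density and the fluid velocity to first order in $\phi$, but obtained the orientations only at leading order. H\"ofer, Mecherbet and Schubert \cite{HMS} proved for a related system that no mean-field model captures the orientations at order $\phi$.

The corrected model and its derivation are the main result of \cite{GVH}, Theorem 2.6 there. (Numbering and comments refer to the arXiv version of October 2024.) We know of no other proof. The argument in \cite{GVH} first compares \eqref{dyn} with an intermediate particle system in the infinite Wasserstein distance. It then writes the pair sum as the energy of a Stokes flow, following \cite{Ser,GVHi}. The convergence of this energy is proved by adapting quenched two-scale convergence \cite{ZP} to a microstructure deformed by the flow. The limit is identified in a separate computation of expectations, and the final estimate uses duality and displacement interpolation.

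\subsection{Outline of the paper}

The results are stated in Section~\ref{sec:results}. The main one is Theorem~\ref{th:main}, and its proof has four steps.

\smallskip
\textbf{Step 1, Subsections \ref{sec:velocities} and \ref{sec:traj}.} We expand the particle velocities to first order. We use the orthogonal projections familiar from the method of reflections \cite{Luk,H21,HLM}, and the estimates are variants of those in \cite[Subsection 3.1]{GVH}. Instead of summing a series, we decompose the exact solution into one-particle fields and close a single a priori bound.

\smallskip
\textbf{Step 2, Subsection \ref{sec:split}.} We split $\na^2G$ into a smooth part and a compactly supported part. This is the idea of Ewald summation \cite{Ewa,Has}, and the resulting identity is related to the smearing of charges in \cite{Ser,GVHi,GVH}. In those three works the smearing radius is below the distance between particles. We take it equal to $R\eps$ with $R$ large.

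\smallskip
\textbf{Step 3, Subsections \ref{sec:pairs} and \ref{sec:sum}.} The short-range part is linear in the empirical measure of neighbouring pairs. This measure converges at $t=0$ by the ergodic theorem, and is then carried along by the linearized flow. The long-range part is a continuous bilinear form on $L^2$, evaluated at mollified densities. The main observation is that the squared $L^2$ norms of these densities are again short-range pair sums. Hence the densities converge strongly, and existence and value of the limit are obtained together, with no corrector problem.

\smallskip
\textbf{Step 4, Subsection \ref{sec:final}.} We conclude by duality and a compact embedding, as in \cite{GVH}, but we apply them directly to the true trajectories.

\smallskip
No result of \cite{GVH} is used. The outside tools are textbook facts: the Sobolev, Morrey and Calder\'on--Zygmund inequalities, Bogovskii's theorem, the mean value formula for biharmonic functions, the ergodic theorem, and the theory of Lipschitz flows.

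\subsection{The tensors \texorpdfstring{$M$ and $S$ and the kernel $K$}{M and S and the kernel K}}\label{sec:tensors}

Let $\R_0^{3\times3}$ be the space of trace-free matrices and $\sym_0(3)$ its subspace of symmetric matrices. For $A\in\R^{3\times3}_0$, let $v_A$ be the element of $H$ of least norm such that $Dv_A=-\frac12(A+A^T)$ in $R_\xi\mB$. It is the disturbance caused by one force-free and torque-free particle in the flow $Ax$. The skew-symmetric matrix $M(\xi)A$ and the map $S(\xi)$ on $\sym_0(3)$ are given by
\begin{equation}\label{MS}
M(\xi)A=A+\na v_A|_{R_\xi\mB},\qquad S(\xi)A:A'=(v_A,v_{A'}).
\end{equation}
An integration by parts turns the second formula into the stresslet integral used in \cite{GVH}. Both tensors are equivariant under rotations, hence smooth in $\xi$. We write
\[
m(\xi)A=(M(\xi)A)\xi,
\]
which is tangent to $\Sp$ at $\xi$, and denote by $m(\xi)^*$ the adjoint of $m(\xi)$.

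The Oseen tensor is $G(x)=\frac1{8\pi}(\Id\,\Delta-\na^2)|x|$. We set
\[
(\na G\,A)_i=\partial_lG_{ik}A_{kl},\qquad KA=\na(\na G\,A),
\]
with derivatives \emph{in the sense of distributions}. The Fourier transform of $K$ is bounded, so convolution with $K$ is bounded on $L^2$. Away from $0$, the kernel $K$ is smooth, even and homogeneous of degree $-3$. Being the derivative of a function homogeneous of degree $-2$, it has mean zero on spheres centred at $0$. For $A\in\sym_0(3)$ we have $\na G(x)A=-\frac3{8\pi}(x\cdot Ax)\,x/|x|^5$, and the divergence theorem gives
\begin{equation}\label{delta}
KA=\pv KA+\delta_0\int_{\Sp}\na G(n)A\otimes n\dd n=\pv KA-\tfrac15A\,\delta_0 .
\end{equation}

\section{Main results}\label{sec:results}

\subsection{Deterministic results}

Let $u=G*g$ be the flow without particles, so that $(u,v)=\int g\cdot v$ for all $v\in H$. Let
\[
Z_t(x,\xi)=(\Phi_t(x),\Xi_t(x,\xi))
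\]
be the flow of the vector field $(u(x),m(\xi)\na u(x))$ on $\R^3\times\Sp$. The maps $\Phi_t$ preserve volume.

\begin{theorem}\label{th:det}
Assume \eqref{H1}--\eqref{H3}. For small $\eps$ the dynamics \eqref{dyn} exists on $[0,T]$, and the following holds uniformly on this interval.
\begin{enumerate}[(i)]
\item We have $d_{ij}(0)\lesssim d_{ij}(t)\lesssim d_{ij}(0)$ and $(X_i,\xi_i)(t)=Z_t(X_i^0,\xi_i^0)+o(1)$. For each fixed $R$,
\[
X_i(t)-X_j(t)=\na\Phi_t(X_i^0)(X_i^0-X_j^0)+o(\eps)\qquad\text{whenever }d_{ij}(0)\le R\eps .
\]
\item There are matrices $A_j=S(\xi_j)Du(X_j)+o(1)$ in $\sym_0(3)$ such that
\begin{align}
\dot X_i&=u(X_i)+\frac\phi N\sum_{j\ne i}\na G(X_i-X_j)A_j+O(r+\phi^{4/3}),\label{Xdot}\\
\dot\xi_i&=m(\xi_i)\Big(\na u(X_i)+\frac\phi N\sum_{j\ne i}K(X_i-X_j)A_j\Big)+O(r+\phi^{4/3}).\label{xidot}
\end{align}
\end{enumerate}
\end{theorem}

Given a probability measure $\kappa$ on $\Sp$, set
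\[
f^0=\frac{1_\mO(x)}{|\mO|}\dd x\,\kappa(\mathrm d\xi),\qquad f(t)=Z_t\#f^0 .
\]
For a continuous matrix field $\Psi(x,\xi)$ and a fixed time $t$, let $\bar\Psi$ be the density of the spatial marginal of $\Psi f(t)$:
\begin{equation}\label{bar}
\bar\Psi(\Phi_t(x))=\frac{1_\mO(x)}{|\mO|}\int_{\Sp}\Psi(Z_t(x,\xi))\,\kappa(\mathrm d\xi).
\end{equation}
The choice $\Psi=S(\xi)Du(x)$ gives the stress $\Sigma(t)=\mV[f(t)]Du$. We define
\[
u_1(t)=\na G*\Sigma(t),\qquad u_\phi=u+\phi u_1 .
\]
Thus $-\Delta u_\phi+\na p_\phi=g+\phi\dv(\mV[f]Du)$ and $\dv u_\phi=0$, as in \cite{GVH}. Note that $\na u_1=K*\Sigma$.

\subsection{Results for stationary ergodic initial data}

Let $(X_k',\xi_k')_k$ be a stationary ergodic marked point process on $\R^3\times\Sp$, with $|X_k'-X_l'|\ge c$ for $k\ne l$. Let $\lambda>0$ be its intensity and $\kappa$ the law of its marks. The initial data $(X_i^0,\xi_i^0)$ are the points $(\eps X_k',\xi_k')$ with $\eps X_k'\in\mO$. Then \eqref{H1} holds almost surely, see Lemma~\ref{lem:pairs}. As in \cite{GVH}, we assume that there is a $2$-point correlation $\nu_2$, meaning that
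\[
\E\sum_{k\ne l}F(X_k',X_l',\xi_k',\xi_l')=\int F(y_1,y_2,\xi_1,\xi_2)\,\nu_2(y_1-y_2,\mathrm d\xi_1,\mathrm d\xi_2)\dd y_1\dd y_2
\]
for continuous compactly supported $F$, and that it satisfies the mixing condition
\begin{equation}\label{mixing}
\big|\nu_2(y,\cdot)-\lambda^2\kappa\otimes\kappa\big|(\Sp\times\Sp)\le h(y),\qquad\int_{\R^3}\frac{h(y)}{1+|y|^3}\dd y<\infty .
\end{equation}
The correlation at time $t$ is obtained with the map
\[
\mT_t(x,y,\xi_1,\xi_2)=\big(\Phi_t(x),\na\Phi_t(x)y,\Xi_t(x,\xi_1),\Xi_t(x,\xi_2)\big),
\]
namely
\[
\nu_{2,t}=\frac1{\lambda^2|\mO|^2}\,\mT_t\#\Big(1_\mO(x)\dd x\,\big(\nu_2(y,\cdot)-\lambda^2\kappa\otimes\kappa\big)\dd y\Big).
\]
For $\Psi_1,\Psi_2\in C(\R^3\times\Sp;\R_0^{3\times3})$, let $\gamma=\gamma_t[\Psi_1,\Psi_2]$ be the density of the $y$-marginal of the tensor-valued measure $\Psi_1(x,\xi_1)\otimes\Psi_2(x,\xi_2)\,\nu_{2,t}$. Recall that $\det\na\Phi_t=1$. The mixing and hardcore conditions therefore give
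\begin{equation}\label{gamma}
\int_{\R^3}\frac{|\gamma(y)|}{1+|y|^3}\dd y<\infty,\qquad \gamma=-\gamma^0\ \text{ near }y=0,\quad\text{where }\gamma^0=\int_{\R^3}\bar\Psi_1\otimes\bar\Psi_2\dd x .
\end{equation}
We contract a linear map $k$ on matrices with such tensors by the rule $k\cdot(a\otimes A)=a:kA$. By \eqref{gamma}, the distribution $K$ can be paired with $\gamma$. We write $\langle K,\gamma\rangle$ for the result. It is the meaning we give to the integral of $\Psi_1:\na^2G(y)\Psi_2$ against $\nu_{2,t}$.

The next two theorems hold on one event of probability one, which depends only on the process and on $\mO$.

\begin{theorem}\label{th:sum}
Assume \eqref{H2} and \eqref{mixing}, and fix $t\in[0,T]$. Let $\Psi_1,\Psi_2$ be as above, and let $a_i=\Psi_1(X_i,\xi_i)+o(1)$ and $A_i=\Psi_2(X_i,\xi_i)+o(1)$ be trace-free matrices, where $X_i,\xi_i$ are taken at time $t$. Then
\[
I_N[a,A]:=\frac1{N^2}\sum_{i\ne j}a_i:K(X_i-X_j)A_j\ \longrightarrow\ \int_{\R^3}\bar\Psi_1:K*\bar\Psi_2\dd x+\big\langle K,\gamma_t[\Psi_1,\Psi_2]\big\rangle .
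\]
\end{theorem}

The second term of the limit produces the correction. Let $B(t,x,\xi)$ be a trace-free matrix field such that, for almost every $t$ and all $\varphi\in C_c^\infty(\R^3\times\Sp)$,
\begin{equation}\label{B}
\int\na_\xi\varphi\cdot m(\xi)B(t,x,\xi)\,f(t,\mathrm dx,\mathrm d\xi)=\big\langle K,\gamma_t[m^*\na_\xi\varphi,\,S\,Du]\big\rangle .
\end{equation}
This is the identity that defines $B$ in \cite[Lemma 2.5]{GVH}. The corrected model is
\begin{equation}\label{fphi}
\partial_tf_\phi+u_\phi\cdot\na_xf_\phi+\dv_\xi\big(m(\xi)(\na u_\phi+\phi B)f_\phi\big)=0,\qquad f_\phi(0)=f^0 .
\end{equation}
Fix $q>5$. Let $W$ be the space of functions $\varphi$ such that $\varphi$ and $\na_\xi\varphi$ lie in $W^{1,q}(\R^3\times\Sp)$. Its dual $W'$ is the space $W^{-1,q'}_xW^{-2,q'}_\xi$ of \cite{GVH}.

\begin{theorem}\label{th:main}
Assume \eqref{mixing}, and let $B\in L^\infty(0,T;L^\infty_xW^{1,\infty}_\xi)$ satisfy \eqref{B}.
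\begin{enumerate}[(i)]
\item The characteristics of \eqref{fphi} are well defined and transport $f^0$ to a weak solution $f_\phi$. If $f^0$ is bounded, then $f_\phi$ is the unique weak solution in $L^\infty((0,T)\times\R^3\times\Sp)$.
\item If $\phi\log N\to0$ and $\|f_N^0-f^0\|_{W'}=o(\phi)$, then
\[
\lim_{\eps\to0}\ \sup_{t\in[0,T]}\ \frac1\phi\,\|f_N(t)-f_\phi(t)\|_{W'}=0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
\begin{enumerate}
\item Theorem 2.6 of \cite{GVH} assumes $\phi(\log N)^2\to0$ and $N^{-1/3+1/q}=o(\phi)$. Here the first condition is weakened and the second is dropped. The assertion in \cite{GVH} that $f_\phi$ is bounded presupposes that $\kappa$ has a bounded density. Part (ii) does not need this.

\item One convention differs from \cite{GVH}, and it has to. Remark 2.4 there reads the singular integral in \eqref{B} as a principal value. Call the resulting field $B^{\mathrm{pv}}$. By \eqref{delta} and \eqref{gamma}, our field is
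\[
B=B^{\mathrm{pv}}+\tfrac15\,\mV[f]Du .
\]
The added term is the Stokes analogue of the Lorentz local field. It is bounded and independent of $\xi$, so the regularity assumption is the same for both fields. In Theorem~\ref{th:sum} the convention does not matter, because the local parts of the two terms cancel. In \eqref{fphi} it does matter, because $\na u_1=K*\Sigma$ holds for the distribution $K$ and not for its principal value. Appendix~\ref{app} shows that the two models differ in general at order $\phi$, so the added term cannot be left out.

\item If the marks are uncorrelated, that is $\nu_2(y,\cdot)=\lambda^2n_2(y)\,\kappa\otimes\kappa$, then all assumptions on $B$ are met by
\[
B(t,\Phi_t(x))=\Big(\frac15+\pv\int_{\R^3}\big(n_2(\na\Phi_t(x)^{-1}y)-1\big)K(y)\dd y\Big)\Sigma(t,\Phi_t(x)).
\]
\end{enumerate}
\end{remark}

\section{Proof of the deterministic results}

We begin with the regularity of the limit fields.

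\begin{lemma}\label{lem:reg}
The field $u$ is of class $C^2$ and belongs to $W^{2,\infty}(\R^3)$. Moreover, $u_1$ belongs to $L^\infty(0,T;W^{1,\infty}(\R^3))$.
\end{lemma}

\begin{proof}
Since $g\in L^1\cap L^\infty$, both $u$ and $\na u$ are bounded. The Calder\'on--Zygmund inequality gives $\na^2u\in W^{1,p}$, so $\na^2u$ is bounded and continuous. Hence the domains $\mO_t=\Phi_t(\mO)$ are uniformly $C^{1,\alpha}$. By \eqref{bar}, $\Sigma(t)=1_{\mO_t}\sigma_t$ with $\sigma_t$ uniformly bounded and Lipschitz. Thus $u_1$ is bounded. By \eqref{delta}, for almost every $x$,
\[
\na u_1(t,x)=\Big(\pv\int_{\mO_t}K(x-z)\dd z\Big)\sigma_t(x)+O(1).
\]
We bound the integral by the half-sphere argument of \cite{BC}. Let $d>0$ be the distance from $x$ to $\partial\mO_t$, and let $n$ be the outer normal at a nearest boundary point. The spheres $\partial B_s(x)$ with $s<d$ contribute nothing. There is a uniform $s_0>0$ such that, for $d<s<s_0$, the sets $\mO_t$ and $\{z:(z-x)\cdot n<0\}$ agree on $\partial B_s(x)$ outside a band $|(z-x)\cdot n|\le d+Cs^{1+\alpha}$. Since $K$ is even with mean zero, its integral over a half-sphere vanishes. These spheres therefore contribute at most $C\int_d^{s_0}(d/s+s^\alpha)\,\mathrm ds/s\lesssim1$. The region $s\ge s_0$ contributes at most $C|\mO|s_0^{-3}$.
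\end{proof}

\subsection{The velocities of the particles}\label{sec:velocities}

Fix a configuration with $\dmin\ge8r$, and let $U_i=B_{2r}(X_i)$. Bogovskii's theorem \cite[Theorem III.3.1]{Gal} says that on a bounded Lipschitz domain the divergence has a bounded linear right inverse, from $L^2$ functions of mean zero to $H^1_0$. Given a divergence-free $v\in H^1(U_i)$, we multiply it by a cutoff and remove the resulting divergence in the annulus $r<|x-X_i|<2r$. This defines a linear map $v\mapsto E_iv\in H$ with
\[
E_iv=v\ \text{ in }B_r(X_i),\qquad E_iv=0\ \text{ outside }U_i,\qquad\|E_iv\|\lesssim\|\na v\|_{L^2(U_i)}+r^{-1}\|v\|_{L^2(U_i)} .
\]

Let $Q_i$ be the orthogonal projection of $H$ onto $H_i^\perp$. Then $Q_iv$ is the element of least norm in $v+H_i$, and it depends only on $Dv|_{\mB_i}$. We may therefore define $Q_iv=Q_iE_iv$ for every divergence-free $v\in H^1(U_i)$. Write $|v|_{k,i}=\|\na^kv\|_{L^\infty(U_i)}$. Subtracting a constant from $v$, we get
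\begin{equation}\label{Q}
\|Q_iv\|\lesssim r^{3/2}|v|_{1,i}.
\end{equation}
For linear fields, scaling gives
\begin{equation}\label{Qlin}
Q_i\big(A(\cdot-X_i)\big)=-r\,v_A\big((\cdot-X_i)/r\big),\qquad\text{with $v_A$ taken for $\xi=\xi_i$}.
\end{equation}

\begin{lemma}\label{lem:one}
Let $v\in H^1(U_i)$ be divergence-free and let $w=-Q_iv$. Then $w$ is smooth outside $\overline{U_i}$. If $v\in C^2(\overline{U_i})$ and $d=|x-X_i|\ge4r$, then
\begin{align}
|\na^kw(x)|&\lesssim r^3d^{-2-k}|v|_{1,i},&&k\le2,\label{decay}\\
\big|\na^k\big(w(x)-r^3\na G(x-X_i)S(\xi_i)Dv(X_i)\big)\big|&\lesssim r^4d^{-2-k}\big(|v|_{2,i}+d^{-1}|v|_{1,i}\big),&&k\le1.\label{dipole}
\end{align}
On $\mB_i$, the field $v+w$ is a rigid motion $V+\Omega(x-X_i)$ with
\begin{equation}\label{rigid}
|V-v(X_i)|\lesssim r|v|_{1,i},\qquad|\Omega-M(\xi_i)\na v(X_i)|\lesssim r|v|_{2,i}.
\end{equation}
\end{lemma}

\begin{proof}
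For a test field $\psi$ supported outside $\overline{U_i}$, we have $\int w\cdot\psi=(w,G*\psi)=(w,Q_i(G*\psi))$. This gives the reciprocity formula
\begin{equation}\label{recip}
w(x)\cdot e=-\big(Q_iv,\,Q_i[G(\cdot-x)e]\big),\qquad x\notin\overline{U_i},\ e\in\R^3 .
\end{equation}
Its right-hand side is smooth in $x$. Differentiating in $x$ and applying \eqref{Q} to both factors proves \eqref{decay}.

Now replace $v$, and also $G(\cdot-x)e$ or its $x$-derivative, by their affine Taylor polynomials at $X_i$. A Taylor remainder has $|\cdot|_{1,i}$ at most $Cr$ times the $|\cdot|_{2,i}$ of the original field. By \eqref{Q}, the error in \eqref{recip} is thus bounded by the right-hand side of \eqref{dipole}. By \eqref{Qlin}, \eqref{MS} and the oddness of $\na G$, the main term is $r^3e\cdot\na G(x-X_i)S(\xi_i)Dv(X_i)$, or its derivative. This proves \eqref{dipole}.

The matrix $\Omega=\fint_{\mB_i}\na(v+w)$ is linear in $v$, and $|\Omega|\lesssim|v|_{1,i}$ by \eqref{Q}. For affine $v$ it equals $M(\xi_i)\na v$ by \eqref{Qlin}. This gives the second bound in \eqref{rigid}. The first follows by averaging $v+w$ over $\mB_i$, because $\fint_{\mB_i}|w|\lesssim r^{-1/2}\|w\|_{L^6}\lesssim r|v|_{1,i}$.
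\end{proof}

Suppose now that $\dmin\ge c_0\eps$ for a fixed $c_0>0$. The $n$-th nearest neighbour of $X_i$ is then at distance $\gtrsim\eps n^{1/3}$. Since $N$ is comparable to $\eps^{-3}$, we obtain, for all $\delta>0$,
\begin{equation}\label{sums}
\frac1N\sum_{j:\,0<d_{ij}\le\delta}d_{ij}^{-2}\lesssim\min(\delta,1),\qquad
\frac1N\sum_{j\ne i}d_{ij}^{-3}\lesssim\log N,\qquad
\frac1N\sum_{j\ne i}d_{ij}^{-4}\lesssim\frac1\eps .
\end{equation}

\begin{proposition}\label{pro:vel}
Assume \eqref{H1}, \eqref{H2} and $\dmin\ge c_0\eps$. For small $\eps$, the velocities $\dot X_i=V_i$ and $\dot\xi_i=\Omega_i\xi_i$ satisfy part (ii) of Theorem~\ref{th:det}, and
\begin{equation}\label{rel}
\big|(V_i-V_j)-(u(X_i)-u(X_j))\big|\lesssim(\phi^{1/3}+\phi\log N)\,d_{ij}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Exact decomposition.} By \eqref{main}, $u_N-u$ is orthogonal to $\bigcap_jH_j$. Define $w_i\in H$ by
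\[
(w_i,v)=(u_N-u,E_iv)\qquad\text{for all }v\in H .
\]
Since $v-\sum_iE_iv$ vanishes on every particle, we have $u_N=u+\sum_iw_i$. If $v\in H_i$, then $E_iv\in\bigcap_jH_j$. Hence $w_i\in H_i^\perp$, and $w_i=Q_iw_i$ is smooth outside $\overline{U_i}$. The flow seen by particle $i$,
\[
v_i=u+\sum_{j\ne i}w_j ,
\]
therefore belongs to $C^2(\overline{U_i})$. Applying $Q_i$ to $v_i+w_i=u_N\in H_i$ gives $w_i=-Q_iv_i$. So Lemma~\ref{lem:one} applies to $v_i$, and the rigid motion in \eqref{rigid} is $(V_i,\Omega_i)$.

\step{Step 2: A priori bound.} Let $\Lambda=\max_i|v_i|_{1,i}$, which is finite. By \eqref{decay}, \eqref{sums} and $r^3=\phi/N$,
\[
|v_i-u|_{1,i}\lesssim\Lambda\,\phi\log N,\qquad|v_i-u|_{2,i}\lesssim\Lambda\,\phi/\eps .
\]
The first inequality and \eqref{H2} give $\Lambda\lesssim1$. The second then gives $r|v_i|_{2,i}\lesssim\rho:=r+\phi^{4/3}$. We set $A_j=S(\xi_j)Dv_j(X_j)$, so that $A_j=S(\xi_j)Du(X_j)+O(\phi\log N)$.

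\step{Step 3: Expansion.} By \eqref{rigid}, we have $V_i=v_i(X_i)+O(r)$ and $\Omega_i=M(\xi_i)\na v_i(X_i)+O(\rho)$. In $\na^kv_i(X_i)$, $k=0,1$, we replace each $w_j$ by $r^3\na G(\cdot-X_j)A_j$. By \eqref{dipole} and \eqref{sums}, the error is at most a constant times
\[
\frac\phi N\sum_{j\ne i}\big(\rho\,d_{ij}^{-2-k}+r\,d_{ij}^{-3-k}\big)\lesssim\rho\,\phi\log N+r\phi/\eps\lesssim\rho .
\]
This proves \eqref{Xdot} and \eqref{xidot}.

\step{Step 4: Relative velocities.} We have $V_i-u(X_i)=\sum_{l\ne i}w_l(X_i)+O(r)$, and $|w_j(X_i)|\lesssim r$ by \eqref{decay}. For $l\ne i,j$, join $X_i$ to $X_j$ by a path of length at most $\frac\pi2d_{ij}$ that stays at distance at least $\min(d_{il},d_{jl})$ from $X_l$. Then \eqref{decay} gives
\[
|w_l(X_i)-w_l(X_j)|\lesssim r^3d_{ij}\,(d_{il}^{-3}+d_{jl}^{-3}).
\]
Summing over $l$ and using $r\lesssim\phi^{1/3}d_{ij}$ yields \eqref{rel}.
\end{proof}

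\subsection{Proof of Theorem \ref{th:det}}\label{sec:traj}

Let $L=\|\na u\|_\infty+1$ and $c_0=\frac c2e^{-LT}$, and let $\eps$ be small. As long as $\dmin\ge c_0\eps$, estimate \eqref{rel} gives $|\dot X_i-\dot X_j|\le Ld_{ij}$, and hence
\[
e^{-Lt}\le d_{ij}(t)/d_{ij}(0)\le e^{Lt}.
\]
For $t\le T$ this improves the lower bound to $\dmin\ge2c_0\eps$. By continuity, the solution exists and Proposition~\ref{pro:vel} applies on all of $[0,T]$. This proves (ii) and the first claim in (i).

By \eqref{sums}, the interaction terms in \eqref{Xdot} and \eqref{xidot} are $O(\phi\log N)$. Gronwall's lemma then gives $(X_i,\xi_i)=Z_t(X_i^0,\xi_i^0)+o(1)$.

Finally, if $d_{ij}(0)\le R\eps$, then $y=(X_i-X_j)/\eps$ stays bounded. By \eqref{rel} and Taylor's formula,
\[
\dot y=\na u(\Phi_t(X_i^0))\,y+o(1).
\]
The function $\na\Phi_t(X_i^0)y(0)$ solves this equation without the error term. Gronwall's lemma gives the last claim in (i).\qed

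\subsection{Splitting of the singular kernel}\label{sec:split}

Fix a radial function $\chi\in C_c^\infty(B_1(0))$ with $\int\chi=1$ and $\int|x|^2\chi=0$. For $\ell>0$, put
\[
\chi_\ell=\ell^{-3}\chi(\cdot/\ell),\qquad\theta_\ell=\chi_\ell*\chi_\ell,\qquad K_\ell=\theta_\ell*K .
\]
The kernel $K_\ell$ is smooth, and $K_\ell=\ell^{-3}K_1(\cdot/\ell)$.

\begin{lemma}\label{lem:kernel}
The distribution $K-K_\ell$ is supported in $\overline{B_{2\ell}(0)}$ and vanishes on constants. Moreover, $|K_\ell(y)|+|\theta_\ell(y)|\lesssim(\ell+|y|)^{-3}$, uniformly in $\ell$.
\end{lemma}

\begin{proof}
If $F$ is biharmonic near $\overline{B_s(x)}$, its mean over $\partial B_s(x)$ is $F(x)+\frac{s^2}6\Delta F(x)$. The tensor $G$ is biharmonic away from $0$, so the choice of $\chi$ gives $\chi_\ell*G=G$ outside $\overline{B_\ell(0)}$. Applying this twice, we see that $G-\theta_\ell*G$ is supported in $\overline{B_{2\ell}(0)}$. The distribution $K-K_\ell$ consists of second derivatives of this function, which proves the first two claims. The last one follows by scaling.
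\end{proof}

For matrices $a_1,\dots,a_N$, define the mollified density $a^\ell=\frac1N\sum_ia_i\chi_\ell(\cdot-X_i)$. Since $\chi$ is even, we have the two identities
\begin{align}
\|a^\ell\|_{L^2}^2&=\frac1{N^2}\sum_{i,j}\theta_\ell(X_i-X_j)\,a_i:a_j,\label{norm}\\
I_N[a,A]&=\int_{\R^3}a^\ell:K*A^\ell\dd x-\frac1{N^2}\sum_ia_i:K_\ell(0)A_i+\frac1{N^2}\sum_{i\ne j}a_i:(K-K_\ell)(X_i-X_j)A_j .\label{split}
\end{align}
Take $\ell=\eps$. Since $\dmin\gtrsim\eps$ on $[0,T]$, each $X_i$ has $O(1)$ neighbours within distance $2\eps$. Thus \eqref{norm} gives $\|a^\eps\|_{L^2}\lesssim\max_i|a_i|$. Each of the two sums in \eqref{split} has $O(N)$ nonzero terms, with kernels of size $O(\eps^{-3})$. Hence, uniformly on $[0,T]$,
\begin{equation}\label{bound}
|I_N[a,A]|\lesssim\max_i|a_i|\,\max_i|A_i| .
\end{equation}

\section{Proof of the results for stationary ergodic initial data}

\subsection{The empirical measure of neighbouring pairs}\label{sec:pairs}

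Consider the measures
\begin{align*}
\pi_N(t)&=\frac1{N^2\eps^3}\sum_{i\ne j}\delta_{(X_i,\,(X_i-X_j)/\eps,\,\xi_i,\,\xi_j)(t)},\\
\pi(t)&=\frac1{\lambda^2|\mO|^2}\,\mT_t\#\big(1_\mO(x)\dd x\,\nu_2(y,\cdot)\dd y\big).
\end{align*}
Here $\wto$ denotes convergence against continuous compactly supported functions.

\begin{lemma}\label{lem:pairs}
Almost surely, $N\eps^3\to\lambda|\mO|$, $f_N^0\wto f^0$ and $\pi_N(0)\wto\pi(0)$. On this event, if \eqref{H2} holds, then $f_N(t)\wto f(t)$ and $\pi_N(t)\wto\pi(t)$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
\emph{Step 1: The initial time.} Let $\tau_z$ be the shift of a configuration $\omega$ by $-z$. We use the ergodic theorem in the following form \cite[Theorem 7.2]{JKO}. If $b$ is bounded and measurable, then almost surely $x\mapsto b(\tau_{x/\eps}\omega)$ converges weakly in $L^2_{\mathrm{loc}}(\R^3)$ to the constant $\E b$.

Fix $\vartheta\in C_c(\R^3)$ with $\int\vartheta=1$. For $F\in C_c(\R^3\times\Sp\times\Sp)$, let
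\[
b(\omega)=\sum_{k\ne l}\vartheta(X_k')F(X_k'-X_l',\xi_k',\xi_l').
\]
By the hardcore condition $b$ is bounded, and $\E b=\int F\nu_2\dd y$. For $\zeta\in C_c(\R^3)$, uniform continuity and the hardcore condition give
\[
\eps^3\sum_{k\ne l}\zeta(\eps X_k')F(X_k'-X_l',\xi_k',\xi_l')=\int_{\R^3}\zeta(x)\,b(\tau_{x/\eps}\omega)\dd x+o(1)\longrightarrow\int\zeta\dd x\int F\nu_2\dd y .
\]
The measures on the left have locally bounded mass. Letting $F$ run through a countable dense family, we obtain almost surely
\[
\eps^3\sum_{k\ne l}\delta_{(\eps X_k',\,X_k'-X_l',\,\xi_k',\,\xi_l')}\wto\mathrm dx\,\nu_2(y,\cdot)\dd y .
\]
Since $|\partial\mO|=0$, we may restrict both sides to $x\in\mO$. Requiring also $\eps X_l'\in\mO$ removes, for bounded $y$, only pairs within $O(\eps)$ of $\partial\mO$. Their total weight tends to zero.

The same argument with $b=\sum_k\vartheta(X_k')F(\xi_k')$ gives $\eps^3Nf_N^0\wto\lambda|\mO|f^0$. The first three claims follow.

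\step{Step 2: Positive times.} Let $F$ be continuous with compact support. By Theorem~\ref{th:det}(i), there is $R$ such that only pairs with $d_{ij}(0)\le R\eps$ contribute to $\int F\dd\pi_N(t)$ or to $\int F\circ\mT_t\dd\pi_N(0)$. Their total weight is bounded. For each such pair, the two arguments of $F$ differ by $o(1)$, again by Theorem~\ref{th:det}(i). Hence
\[
\int F\dd\pi_N(t)=\int F\circ\mT_t\dd\pi_N(0)+o(1)\longrightarrow\int F\dd\pi(t).
\]
The proof for $f_N(t)$ is the same, with $Z_t$ in place of $\mT_t$.
\end{proof}

From now on we work on the event of Lemma~\ref{lem:pairs}. The rest of the argument is deterministic.

\subsection{Proof of Theorem \ref{th:sum}}\label{sec:sum}

Write $\gamma=\gamma_t[\Psi_1,\Psi_2]$. By the definitions of $\nu_{2,t}$ and $\gamma^0$, the $y$-marginal of $\Psi_1\otimes\Psi_2\,\pi(t)$ has density $\gamma+\gamma^0$. Lemma~\ref{lem:pairs} therefore gives
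\begin{equation}\label{short}
\frac1{N^2}\sum_{i\ne j}a_i:\eps^{-3}k\Big(\frac{X_i-X_j}\eps\Big)A_j\longrightarrow\int_{\R^3}k\cdot(\gamma+\gamma^0)\dd y
\end{equation}
for every kernel $k$ that has bounded support and is continuous away from $0$. A singularity at $0$ is harmless, because $\pi_N(t)$ and $\pi(t)$ vanish in a fixed neighbourhood of $y=0$.

We use \eqref{split} with $\ell=R\eps$, and let first $\eps\to0$ and then $R\to\infty$. By Lemma~\ref{lem:kernel}, the kernels $K_R$ and $\theta_R$ tend to $0$ pointwise and are bounded by $C(1+|y|)^{-3}$ for $R\ge1$. By \eqref{gamma} and dominated convergence,
\begin{equation}\label{tail}
\lim_{R\to\infty}\int_{\R^3}\big(|K_R|+|\theta_R|\big)\,|\gamma|\dd y=0,
\end{equation}
and this holds for any pair of continuous fields in place of $\Psi_1,\Psi_2$.

\step{Step 1: The short-range terms.} The diagonal term in \eqref{split} is $O(N^{-1}\ell^{-3})=O(R^{-3})$. To the last term we apply \eqref{short} with $k=K-K_R$. Since $\gamma+\gamma^0$ vanishes near $0$, the limit equals the distributional pairing $\langle K-K_R,\gamma+\gamma^0\rangle$. Since $K-K_R$ vanishes on constants, this pairing is
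\[
\langle K,\gamma\rangle-\int_{\R^3}K_R\cdot\gamma\dd y .
\]
By \eqref{tail}, it tends to $\langle K,\gamma\rangle$ as $R\to\infty$.

\step{Step 2: The long-range term.} The diagonal terms in \eqref{norm} contribute $O(R^{-3})$. To the others we apply \eqref{short}, with $k=\theta_R\Id$ and with both families of matrices equal to $(a_i)$. As $\int\theta_R=1$, this gives
\[
\limsup_{\eps\to0}\|a^{R\eps}\|_{L^2}^2\le\|\bar\Psi_1\|_{L^2}^2+C\int_{\R^3}|\theta_R|\,\big|\gamma_t[\Psi_1,\Psi_1]\big|\dd y+CR^{-3}.
\]
In particular $a^{R\eps}$ is bounded in $L^2$. Since $f_N(t)\wto f(t)$, it converges to $\bar\Psi_1$ in distributions, and hence weakly in $L^2$. Expanding the square and using \eqref{tail}, we find
\[
\lim_{R\to\infty}\ \limsup_{\eps\to0}\ \|a^{R\eps}-\bar\Psi_1\|_{L^2}^2=0 .
\]
The same holds for $A^{R\eps}$ and $\bar\Psi_2$. Convolution with $K$ is bounded on $L^2$, so the first term in \eqref{split} tends to $\int\bar\Psi_1:K*\bar\Psi_2$ in the iterated limit. Since $I_N[a,A]$ does not depend on $R$, the theorem follows.\qed

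\subsection{Proof of Theorem \ref{th:main}}\label{sec:final}

\emph{Step 1: Proof of (i).} Put $\beta=\na u_1+B$. By Lemma~\ref{lem:reg}, it has a Borel representative that is bounded and Lipschitz in $\xi$, uniformly in $(t,x)$. The characteristics of \eqref{fphi} are
\begin{equation}\label{char}
\dot x=u_\phi(t,x),\qquad\dot\xi=m(\xi)\big(\na u(x)+\phi\beta(t,x,\xi)\big).
\end{equation}
The first equation has a bi-Lipschitz, volume preserving flow $\Phi^\phi_t$. Along each of its trajectories, the second is an equation on $\Sp$ with a Lipschitz vector field. The image $f_\phi(t)$ of $f^0$ under the resulting flow is a weak solution. Its spatial density is at most $1/|\mO|$. If $f^0$ is bounded, then $\|f_\phi(t)\|_\infty\le e^{Ct}\|f^0\|_\infty$.

Let $\tilde f$ be any bounded weak solution. Lipschitz test functions are then admissible, and we test with $\zeta((\Phi^\phi_t)^{-1}(x))\,\psi(t,\xi)$. This shows that, for almost every $x$, the function $\tilde f(t,\Phi_t^\phi(x),\xi)$ solves the continuity equation on $\Sp$ with the Lipschitz field above. Solutions of such an equation are determined by their initial data \cite[Section 8.1]{AGS}. Hence $\tilde f=f_\phi$.

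\medskip
We turn to (ii). Set $Y_i(t)=\Phi^\phi_t(X_i^0)$. All velocities are bounded, so there is a fixed compact set $\mC\subset\R^3\times\Sp$ that contains the points $(X_i,\xi_i)$ and $(Y_i,\xi_i)$ and the supports of $f$ and $f_\phi$, for all $t\le T$. By density, it suffices to estimate $\langle f_N(t)-f_\phi(t),\varphi\rangle$ for $\varphi\in C_c^\infty$ with $\|\varphi\|_W\le1$.

\step{Step 2: Proof that $\eps=o(\phi)$.} For a small constant $\eta\le c/2$, the function $\varphi_0(x)=\sum_i(\eta\eps-|x-X_i^0|)_+$ is bounded in $W$, and
\[
\langle f_N^0-f^0,\varphi_0\rangle\ge\eta\eps\Big(1-\frac{4\pi\eta^3N\eps^3}{3|\mO|}\Big)\ge\frac{\eta\eps}2 .
\]
Thus $\eps\lesssim\|f_N^0-f^0\|_{W'}=o(\phi)$. In particular, the remainders in \eqref{Xdot} and \eqref{xidot} are $o(\phi)$.

\step{Step 3: The positions.} Let $e_N(t)=\phi^{-1}\max_i|\dot X_i-u_\phi(t,X_i)|$. By \eqref{Xdot},
\[
e_N(t)=\max_i\Big|\frac1N\sum_{j\ne i}\na G(X_i-X_j)A_j-(\na G*\Sigma)(t,X_i)\Big|+o(1),
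\]
and this is uniformly bounded by \eqref{sums}. Fix $t$. Replace $\na G$ by a smooth truncation $k_\delta$ that vanishes near $0$, equals $\na G$ outside $B_\delta(0)$, and satisfies $|k_\delta|\le|\na G|$. By \eqref{sums}, this changes both terms by $O(\delta)$. The functions $\frac1N\sum_jk_\delta(\cdot-X_j)A_j$ are equi-Lipschitz. They converge pointwise to $k_\delta*\Sigma$ because $f_N(t)\wto f(t)$, and so they converge locally uniformly. Hence $e_N(t)\to0$. Gronwall's lemma and dominated convergence give
\begin{equation}\label{XY}
\sup_{t\le T}\max_i|X_i-Y_i|\lesssim\phi\int_0^Te_N\dd t=o(\phi).
\end{equation}

Let $\delta_N=\eps+\sup_t\max_i|X_i-Y_i|$, so that $\delta_N=o(\phi)$. Let $\Gamma(x)=\sup_\xi|\na_x\varphi(x,\xi)|$. The embedding $W^{1,q}(\Sp)\subset L^\infty(\Sp)$ gives $\|\Gamma\|_{L^q}\lesssim1$. Each point of $\R^3$ lies in at most $CN\delta_N^3$ of the balls $B_{\delta_N}(X_i)$. By Morrey's inequality in $x$ and Jensen's inequality,
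\begin{equation}\label{morrey}
\frac1N\sum_i|\varphi(X_i,\xi_i)-\varphi(Y_i,\xi_i)|\lesssim\delta_N\Big(\frac1N\sum_i\fint_{B_{\delta_N}(X_i)}\Gamma^q\Big)^{1/q}\lesssim\delta_N .
\end{equation}

\step{Step 4: Duality.} Let $Z^\phi_{t,s}$ be the flow, from time $s$ to time $t$, of the field $(u_\phi,\,m(\xi)\na u(x))$. Fix $t$ and put $\psi_s=\varphi\circ Z^\phi_{t,s}$. By Lemma~\ref{lem:reg}, this field and its $\xi$-derivative are Lipschitz in $(x,\xi)$, uniformly in $\phi\le1$. Therefore $Z^\phi_{t,s}$ is bi-Lipschitz, its $\xi$-derivative is Lipschitz, and its spatial component does not depend on $\xi$. It follows that $\|\psi_s\|_W\lesssim1$.

Let $x(s)$ be a trajectory of $u_\phi$. The function $(s,\xi)\mapsto\psi_s(x(s),\xi)$ is $C^1$, and it is constant along the solutions of $\dot\xi=m(\xi)\na u(x(s))$. So for every Lipschitz curve $\xi(s)$ in $\Sp$,
\begin{equation}\label{chain}
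\varphi(x(t),\xi(t))-\psi_0(x(0),\xi(0))=\int_0^t\na_\xi\psi_s(x,\xi)\cdot\big(\dot\xi-m(\xi)\na u(x)\big)\dd s .
\end{equation}
We average \eqref{chain} over the curves $(Y_i,\xi_i)$, and subtract its average over the characteristics \eqref{char} with respect to $f^0$. Together with \eqref{morrey}, this gives
\begin{equation}\label{duality}
\langle f_N(t)-f_\phi(t),\varphi\rangle=\langle f_N^0-f^0,\psi_0\rangle+\phi\int_0^t\langle L_N(s)-L_\phi(s),\psi_s\rangle\dd s+O(\delta_N),
\end{equation}
where
\begin{align*}
\langle L_N(s),\psi\rangle&=\frac1{\phi N}\sum_i\na_\xi\psi(Y_i,\xi_i)\cdot\big(\dot\xi_i-m(\xi_i)\na u(Y_i)\big),\\
\langle L_\phi(s),\psi\rangle&=\int\na_\xi\psi\cdot m(\xi)\beta(s,x,\xi)\,f_\phi(s,\mathrm dx,\mathrm d\xi).
\end{align*}

\step{Step 5: Conclusion.} Write $[\psi]=\sup_\mC|\na_\xi\psi|$. By \eqref{xidot}, Step 2 and \eqref{XY},
\[
\langle L_N(s),\psi\rangle=I_N[a,A]+o(1)[\psi],\qquad a_i=m(\xi_i)^*\na_\xi\psi(Y_i,\xi_i).
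\]
With \eqref{bound}, we obtain uniformly in $s$ and $\eps$
\begin{equation}\label{equi}
|\langle L_N(s),\psi\rangle|+|\langle L_\phi(s),\psi\rangle|\lesssim[\psi].
\end{equation}

Fix a time $s$ at which \eqref{B} holds, and let $\psi\in C_c^\infty$. We apply Theorem~\ref{th:sum} with $\Psi_1=m^*\na_\xi\psi$ and $\Psi_2=S\,Du$. Since $K*\bar\Psi_2=\na u_1$, it shows that
\begin{equation}\label{limit}
\langle L_N(s),\psi\rangle\longrightarrow\int\na_\xi\psi\cdot m(\xi)(\na u_1+B)\,f(s,\mathrm dx,\mathrm d\xi).
\end{equation}
The quantity $\langle L_\phi(s),\psi\rangle$ has the same limit. Indeed, the characteristics \eqref{char} stay $O(\phi)$-close to the flow $Z_s$ by Gronwall's lemma, so $f_\phi(s)\wto f(s)$. These measures have spatial densities at most $1/|\mO|$. By density of $C_c$, the convergence therefore extends to test functions in $L^1(\R^3;C(\Sp))$, and the integrand in \eqref{limit} is one of them.

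As $q>5$, the embedding $W^{1,q}(\R^3\times\Sp)\subset C(\mC)$ is compact. So the unit ball of $W$ is covered by finitely many balls of any given radius for the seminorm $[\cdot]$, with centres in $C_c^\infty$. Together with \eqref{equi}, this shows that $\|L_N(s)-L_\phi(s)\|_{W'}$ is uniformly bounded and tends to $0$ for almost every $s$. By \eqref{duality} and dominated convergence,
\[
\sup_{t\le T}\|f_N(t)-f_\phi(t)\|_{W'}\lesssim\|f_N^0-f^0\|_{W'}+\phi\int_0^T\|L_N(s)-L_\phi(s)\|_{W'}\dd s+\delta_N=o(\phi).
\]
This completes the proof.\qed

\appendix

\section{The local term cannot be omitted}\label{app}

We justify the last claim of Remark~\ref{rem}(2). Let $f_\phi^{\mathrm{pv}}$ solve \eqref{fphi} with $B^{\mathrm{pv}}=B-\frac15\Sigma$ in place of $B$, and let $\varphi\in C_c^\infty$. Apply \eqref{chain} to the characteristics of both equations. As $\phi\to0$, the field $\na_\xi\psi_s$ converges uniformly to $\na_\xi(\varphi\circ Z_{t-s})$. Passing to the limit as for $L_\phi$ above, we get
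\[
\lim_{\phi\to0}\frac1\phi\langle f_\phi(t)-f_\phi^{\mathrm{pv}}(t),\varphi\rangle=\frac15\int_0^t\!\int\na_\xi(\varphi\circ Z_{t-s})\cdot m(\xi)\Sigma(s,x)\,f(s,\mathrm dx,\mathrm d\xi)\dd s .
\]
The derivative of the right-hand side at $t=0$ is $\frac15\int\na_\xi\varphi\cdot m(\xi)\Sigma(0,x)\dd f^0$.

Let $\mB$ be a spheroid other than a ball. Jeffery's formula \cite{Jef} states that $m(\xi)A=\frac b2\na_\xi(\xi\cdot A\xi)$ for $A\in\sym_0(3)$, with a constant $b\ne0$. Let $\kappa$ be uniform. By rotation invariance, $\Sigma(0,\cdot)$ is then a positive multiple of $1_\mO Du$. Suppose that $A=Du(x_0)\ne0$ at some point $x_0\in\mO$. Choose $\varphi=\zeta(x)\,\xi\cdot A\xi$, where $\zeta\ge0$ is a bump function concentrated near $x_0$. The derivative above is then nonzero. Hence $\|f_\phi(t)-f_\phi^{\mathrm{pv}}(t)\|_{W'}$ is not $o(\phi)$ for small $t>0$. Under the assumptions of Theorem~\ref{th:main}(ii), neither is $\|f_N(t)-f_\phi^{\mathrm{pv}}(t)\|_{W'}$.

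\begin{thebibliography}{GVHi20}

\bibitem[AGS08]{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. 2nd ed., Birkh\"auser, 2008.

\bibitem[BC93]{BC} A. L. Bertozzi and P. Constantin. Global regularity for vortex patches. \emph{Comm. Math. Phys.} 152 (1993), 19--28.

\bibitem[DE88]{DE} M. Doi and S. F. Edwards. \emph{The theory of polymer dynamics}. Oxford University Press, 1988.

\bibitem[Due23]{Due} M. Duerinckx. Semi-dilute rheology of particle suspensions: derivation of Doi-type models. arXiv:2302.01466, 2023.

\bibitem[DG23]{DG} M. Duerinckx and A. Gloria. \emph{On Einstein's effective viscosity formula}. Mem. Eur. Math. Soc. 7, EMS Press, 2023.

\bibitem[Ewa21]{Ewa} P. P. Ewald. Die Berechnung optischer und elektrostatischer Gitterpotentiale. \emph{Ann. Phys.} 369 (1921), 253--287.

\bibitem[Gal11]{Gal} G. P. Galdi. \emph{An introduction to the mathematical theory of the Navier--Stokes equations: steady-state problems}. 2nd ed., Springer, 2011.

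\bibitem[GVHi20]{GVHi} D. G\'erard-Varet and M. Hillairet. Analysis of the viscosity of dilute suspensions beyond Einstein's formula. \emph{Arch. Ration. Mech. Anal.} 238 (2020), 1349--1411.

\bibitem[GVH25]{GVH} D. G\'erard-Varet and R. M. H\"ofer. Correction to Doi-type models for suspensions. \emph{Probab. Math. Phys.} 6 (2025), 1023--1072. arXiv:2410.07702.

\bibitem[GVM22]{GVM} D. G\'erard-Varet and A. Mecherbet. On the correction to Einstein's formula for the effective viscosity. \emph{Ann. Inst. H. Poincar\'e C} 39 (2022), 87--119.

\bibitem[Has59]{Has} H. Hasimoto. On the periodic fundamental solutions of the Stokes equations and their application to viscous flow past a cubic array of spheres. \emph{J. Fluid Mech.} 5 (1959), 317--328.

\bibitem[HW20]{HW} M. Hillairet and D. Wu. Effective viscosity of a polydispersed suspension. \emph{J. Math. Pures Appl.} 138 (2020), 413--447.

\bibitem[H\"of18]{H18} R. M. H\"ofer. Sedimentation of inertialess particles in Stokes flows. \emph{Comm. Math. Phys.} 360 (2018), 55--101.

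\bibitem[H\"of21]{H21} R. M. H\"ofer. Convergence of the method of reflections for particle suspensions in Stokes flows. \emph{J. Differential Equations} 297 (2021), 81--109.

\bibitem[HLM23]{HLM} R. M. H\"ofer, M. Leocata and A. Mecherbet. Derivation of the viscoelastic stress in Stokes flows induced by nonspherical Brownian rigid particles through homogenization. \emph{Pure Appl. Anal.} 5 (2023), 409--460.

\bibitem[HMS24]{HMS} R. M. H\"ofer, A. Mecherbet and R. Schubert. Non-existence of mean-field models for particle orientations in suspensions. \emph{J. Nonlinear Sci.} 34 (2024). arXiv:2210.15382.

\bibitem[HS21]{HS} R. M. H\"ofer and R. Schubert. The influence of Einstein's effective viscosity on sedimentation at very small particle volume fraction. \emph{Ann. Inst. H. Poincar\'e C} 38 (2021), 1897--1927.

\bibitem[JM94]{JM} R. D. James and S. M\"uller. Internal variables and fine-scale oscillations in micromagnetics. \emph{Contin. Mech. Thermodyn.} 6 (1994), 291--336.

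\bibitem[Jef22]{Jef} G. B. Jeffery. The motion of ellipsoidal particles immersed in a viscous fluid. \emph{Proc. R. Soc. Lond. A} 102 (1922), 161--179.

\bibitem[JKO94]{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik. \emph{Homogenization of differential operators and integral functionals}. Springer, 1994.

\bibitem[Luk89]{Luk} J. H. C. Luke. Convergence of a multiple reflection method for calculating Stokes flow in a suspension. \emph{SIAM J. Appl. Math.} 49 (1989), 1635--1651.

\bibitem[Mec19]{Mec} A. Mecherbet. Sedimentation of particles in Stokes flow. \emph{Kinet. Relat. Models} 12 (2019), 995--1044.

\bibitem[NS20]{NS} B. Niethammer and R. Schubert. A local version of Einstein's formula for the effective viscosity of suspensions. \emph{SIAM J. Math. Anal.} 52 (2020), 2561--2591.

\bibitem[Ser15]{Ser} S. Serfaty. \emph{Coulomb gases and Ginzburg--Landau vortices}. European Mathematical Society, 2015.

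\bibitem[ZP06]{ZP} V. V. Zhikov and A. L. Pyatnitskii. Homogenization of random singular structures and random measures. \emph{Izv. Ross. Akad. Nauk Ser. Mat.} 70 (2006), 23--74.

\end{thebibliography}
\end{document}
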